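# Outer Actions of a Free Abelian Group on the AFD Factor of Type III$_\lambda$: A Short Computation of the Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katayama and Takesaki computed the groups which carry the outer conjugacy invariants of outer actions of a countable free abelian group on the AFD factor of type III$_\lambda$, $0<\lambda<1$. We give a short proof of their result. A characteristic cocycle is first restricted to the commutator subgroup of the resolution group. The Jacobi identity is the only constraint on this restriction, and a cocycle with trivial restriction is cohomologous to a bicharacter. The proof yields explicit representatives and corrects two details of the original statement.

**Contents.** §0. Introduction. §1. Asymmetrization. §2. The resolution group. §3. The characteristic cohomology group. §4. The modular obstruction group. §5. Concluding remark.

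## §0. Introduction

An outer action of a countable discrete amenable group $G$ on the approximately finite dimensional (AFD) factor of type III$_\lambda$ is determined up to outer conjugacy by three data [KtT2, Theorem 4.6]: its modulus $\mathrm m$, its modular part $N\subset G$, and its modular obstruction, which lies in a compact abelian group $\mathrm H^{\rm out}_{\mathrm m,\mathfrak s}(G,N,\mathbb T)$. Masuda has given other approaches to the classification [Ms1, Ms2].

The main result of Katayama and Takesaki in [KtT3], Theorems 4.2 and 5.2 there, computes this group when $G$ is free abelian and $N$ is in diagonal form. They pass to a nilpotent resolution group $H$, determine a characteristic cohomology group $\Lambda(H_{\mathrm m},L,M,\mathbb T)$, and obtain $\mathrm H^{\rm out}_{\mathrm m,\mathfrak s}$ as a quotient. Their proof, the only one known to us, rests on a long verification of cocycle identities for polynomial cochains and on an asymmetrization theorem proved by dimension shifting.

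We work with the group extension that a characteristic cocycle describes, and ask how $H$ acts on the part lying over $M=[H,H]$. This action satisfies a Jacobi identity (Lemma 3.3). Every solution of the identity is realized by a sum of cocycles with one or two terms (Lemma 3.4). If the action is trivial, then the extension splits and only a bicharacter remains (Lemma 3.5). These three facts determine $\Lambda(H_{\mathrm m},L,M,\mathbb T)$, and they use neither asymmetrization nor third cohomology. To pass to the quotient we use, as [KtT3] does, the general exact sequence of [KtT2]. No result of [KtT3] is assumed.

Two details of the original statement need correction: a lattice $2\mathbb Z$ in the coboundary condition should be $\mathbb Z$, and the kernel of the quotient map is the identity component of one summand only. Neither changes the isomorphism type of any group. Both are explained in §5, where we also recover the original representatives. Numbers in citations of [KtT3] refer to the arXiv version of March 2009.

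Several ingredients are known. Theorem 1.1 is the dual of a classical theorem [Brw, V.6.4], and we prove it only for completeness. Lemma 3.3 is a form of the Hall–Witt identity; compare [DHW] for the second cohomology of two-step nilpotent groups. The cocycles $\omega_{rst}$ of §2 are the Massey product cocycles of the Magnus expansion; see [Ns]. The splitting criterion in Lemma 3.5 is standard in the theory of the Schur multiplier. For finite rank, $\mathrm H^2(H,\mathbb T)$ is also computed in [Om]. For crossed extensions and the Huebschmann–Jones–Ratcliffe (HJR) sequence, see [Hb, Jn, Rt].

## §1. Asymmetrization

We write $\mathbb T=\mathbb R/\mathbb Z$ additively and put $\mathbb T[D]=\{t\in\mathbb T:Dt=0\}$. Thus $\mathbb T[D]\cong\mathbb Z_D$ for $D>0$. Since $\mathbb T$ is divisible, characters of a subgroup of an abelian group extend to the whole group. For cochains we write $(f\otimes f')(g;h)=f(g)f'(h)$ and
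$$(\mathrm{AS}\,c)(g_1,\dots,g_n)=\sum_{\sigma\in S_n}\operatorname{sign}(\sigma)\,c(g_{\sigma(1)},\dots,g_{\sigma(n)}).$$

**Theorem 1.1** ([KtT3, Theorem 2.6]). *Let $K$ be a torsion free abelian group, and let $X^n=\operatorname{Hom}(\bigwedge^nK,\mathbb T)\subset \mathrm Z^n(K,\mathbb T)$. Then $\mathrm{AS}$ maps $\mathrm Z^n$ onto $X^n$ with kernel $\mathrm B^n$. On $X^n$ it is multiplication by $n!$, and $\mathrm Z^n=X^n+\mathrm B^n$.*

*Proof.* We have $\mathrm{AS}\,c=c\circ\varepsilon$, where
$$\varepsilon(g_1,\dots,g_n)=\sum_\sigma\operatorname{sign}(\sigma)[g_{\sigma(1)}|\cdots|g_{\sigma(n)}]$$
in the bar complex. This chain is a cycle. Inner faces cancel under transposition of neighbours, and the first face of $[h_1|\cdots|h_n]$ cancels the last face of $[h_2|\cdots|h_n|h_1]$.

We claim that $\varepsilon$ induces an isomorphism $\bigwedge^nK\to \mathrm H_n(K,\mathbb Z)$. Both sides commute with directed unions, so let $K=\mathbb Z^r$, with coordinates $e_i$. The cocycles $e_{i_1}\otimes\cdots\otimes e_{i_n}$, $i_1<\dots<i_n$, are the coordinates of a homomorphism $\rho:\mathrm H_n(K,\mathbb Z)\to\bigwedge^nK$. The expansion of determinants gives $\rho[\varepsilon(g_1,\dots,g_n)]=g_1\wedge\dots\wedge g_n$, so $\rho$ maps onto a free abelian group of rank $\binom rn$. Its domain is generated by $\binom rn$ elements, because the $r$-torus has that many $n$-cells. Hence $\rho$ is bijective, which proves the claim.

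The first assertion now follows from $\mathrm H^n(K,\mathbb T)=\operatorname{Hom}(\mathrm H_n(K,\mathbb Z),\mathbb T)$. Clearly $\mathrm{AS}=n!$ on $X^n$. As $\bigwedge^nK$ is torsion free, $X^n$ is divisible, so $\mathrm{AS}(X^n)=X^n$ and $\mathrm Z^n=X^n+\mathrm B^n$. ∎

## §2. The Resolution Group

Let $I$ be $\mathbb N$ or a finite initial segment of it. Fix integers $p_i\ge0$ and set
$$G=\bigoplus_{i\in I}\mathbb Za_i,\qquad N=\bigoplus_{i\in I_+}\mathbb Zb_i,\qquad Q=G/N,$$
where $b_i=p_ia_i$ and $I_+=\{i:p_i>0\}$. Let $e_i$ be the coordinates of $G$, and put $D_{ij}=\gcd(p_i,p_j)$ and $D_{ijk}=\gcd(p_i,p_j,p_k)$.

Let $M=\bigwedge^2G$, with coordinates $e_{st}$, $s<t$. The group $H$ is the set $M\times G$ with the product for which the $e_i$ are additive and
$$e_{st}(gh)=e_{st}(g)+e_{st}(h)+e_s(g)e_t(h).\tag{2.1}$$
The subgroup $M$ is central, and $[g,h]=ghg^{-1}h^{-1}$ is the wedge $g\wedge h$ of the images of $g$ and $h$ in $G$. Thus $M=[H,H]$ and $h^{-1}gh=(g\wedge h)g$.

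Put $e_{ts}=e_se_t-e_{st}$ for $s<t$, and $e_{ss}=e_s(e_s-1)/2$. These functions are integer valued, and (2.1) now holds for all $s,t$. It says that $\partial e_{st}=-e_s\otimes e_t$. Therefore
$$\partial(e_r\otimes e_{st})=e_r\otimes e_s\otimes e_t=-\partial(e_{rs}\otimes e_t),\tag{2.2}$$
and so
$$\omega_{rst}=e_r\otimes e_{st}+e_{rs}\otimes e_t\in\mathrm Z^2(H,\mathbb Z).$$
Each element of $H$ has only finitely many nonzero coordinates, so all sums below are pointwise finite.

**Corollary 2.1.** *The inflation $\mathrm H^3(G,\mathbb T)\to\mathrm H^3(H,\mathbb T)$ is zero.*

*Proof.* By Theorem 1.1, a cocycle $c$ is cohomologous to
$$c_t=\sum_{i<j<k}t_{ijk}\,e_i\otimes e_j\otimes e_k,\qquad t_{ijk}=(\mathrm{AS}\,c)(a_i,a_j,a_k).\tag{2.3}$$
This is a coboundary on $H$ by (2.2). ∎

**The groups $G_{\mathrm m}$, $H_{\mathrm m}$ and $Q_{\mathrm m}$.** Let $T'=-\log\lambda$, and fix a homomorphism $\mathrm m:G\to\mathbb R/T'\mathbb Z$ vanishing on $N$. For $K=G,H,Q$ put
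$$K_{\mathrm m}=\{(g,s)\in K\times\mathbb R:\mathrm m(g)=s+T'\mathbb Z\}.$$
Each of these groups has the central element $z_0=(1,T')$. Let $L\subset H$ be the inverse image of $N$. We embed $M\subset L$ in $H_{\mathrm m}$, and $N$ in $G_{\mathrm m}$, by taking $s=0$. Then $H_{\mathrm m}/M=G_{\mathrm m}$ and $H_{\mathrm m}/L=Q_{\mathrm m}$. Functions on a quotient of $H_{\mathrm m}$ are regarded as functions on $H_{\mathrm m}$.

For $i\in I_+$ write $\mathrm m(a_i)=q_iT'/p_i$ with an integer $0\le q_i<p_i$, and put $z_i=(a_i,q_iT'/p_i)$. For the other $i\in I$ let $z_i$ be any lift of $a_i$. The $z_j$, $j\in I\cup\{0\}$, form a basis of $G_{\mathrm m}$, with coordinates $e_j$, and
$$b_i=p_iz_i-q_iz_0.\tag{2.4}$$

## §3. The Characteristic Cohomology Group

A *crossed extension* is a central extension $\mathbb T\to E\to L$ with an action $\alpha$ of $H_{\mathrm m}$ on $E$. The action is required to fix $\mathbb T$, to cover conjugation on $L$, and to satisfy $\alpha_g=\operatorname{Ad}x$ whenever $x\in E$ lies over $g\in L$. We write $\langle t\rangle$ for the image of $t\in\mathbb T$ in $E$. A section $\sigma$ gives a *characteristic cocycle* $(\lambda,\mu)$:
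$$\alpha_h(\sigma(h^{-1}gh))=\langle\lambda(g;h)\rangle\sigma(g),\qquad\sigma(g)\sigma(g')=\langle\mu(g;g')\rangle\sigma(gg').$$
Changing the section by $f:L\to\mathbb T$ adds the *coboundary* $\big(f(h^{-1}gh)-f(g),\ \partial f\big)$. The group $\Lambda(H_{\mathrm m},L,M,\mathbb T)$ consists of the characteristic cocycles with $\lambda(m;z_0)=0$ for $m\in M$, modulo coboundaries.

There are two evident sources of characteristic cocycles.

* A normalized $\omega\in\mathrm Z^2(H,\mathbb T)$ defines a central extension of $H$. Its part over $L$, with $H_{\mathrm m}$ acting through $H$ by conjugation, has the cocycle
$$\operatorname{Res}\omega=\big(\omega(h;h^{-1}gh)-\omega(g;h),\ \omega|_{L\times L}\big).$$
* A bicharacter $\beta$ of $L/[L,H_{\mathrm m}]\times Q_{\mathrm m}$ defines the action $\alpha_h(t,g)=(t+\beta(g;h),hgh^{-1})$ on $\mathbb T\times L$. Its cocycle is $(\beta,0)$.

**Definition 3.1.** Let $Z_a$ be the group of families $a(r,s,t)\in\mathbb T$, where $r,s,t\in I$ and $s<t$, such that
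$$(\mathrm{AS}\,a)(i,j,k):=a(i,j,k)-a(j,i,k)+a(k,i,j)\in\mathbb T[D_{ijk}]\qquad(i<j<k).$$
Let $Z_b$ be the group of families $b(i,j)\in\mathbb T$, where $i\in I_+$ and $j\in I\cup\{0\}$, such that
$$p_jb(i,j)=q_jb(i,0)\qquad(i,j\in I_+).\tag{3.1}$$
For $b\in Z_b$ and indices in $I_+$ put
$$u_i=b(i,0),\qquad x_i=b(i,i),\qquad w_{ij}=\frac{p_j}{D_{ij}}b(i,j)+\frac{p_i}{D_{ij}}b(j,i)\quad(i<j),$$
and let $B_b$ be the subgroup on which all of these vanish. Finally, set
$$\omega_a=\sum_{s<t}\Big(a(s,s,t)\,\omega_{sst}-\sum_{r>s}a(r,s,t)\,\omega_{str}\Big),$$
$$\tau_a=\sum_{i<j<k}(\mathrm{AS}\,a)(i,j,k)\,e_{jk}\otimes e_i,\qquad\lambda_b=\sum_{i,j}b(i,j)\,\frac{e_i}{p_i}\otimes e_j,$$
where $\tau_a$ and $\lambda_b$ are functions on $L\times H_{\mathrm m}$, and
$$\chi_{a,b}=\operatorname{Res}\omega_a+(\tau_a+\lambda_b,\,0).$$

By (2.4), the $\lambda_b$ with $b\in Z_b$ are exactly the bicharacters of $N\times Q_{\mathrm m}$.

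**Theorem 3.2** ([KtT3, Theorem 4.2]).

a) *Each $\chi_{a,b}$ is a characteristic cocycle, and every class in $\Lambda(H_{\mathrm m},L,M,\mathbb T)$ contains one. It is a coboundary if and only if $a=0$ and $b\in B_b$. Hence*
$$\Lambda(H_{\mathrm m},L,M,\mathbb T)=\Lambda_a\oplus\Lambda_b,\qquad\Lambda_a\cong Z_a,\quad\Lambda_b\cong Z_b/B_b.$$

b) *We have*
$$\Lambda_a\cong\prod_{i<j<k}\big(\mathbb T[D_{ijk}]\oplus\mathbb T^2\big)\times\prod_{i<k}\mathbb T^2.$$

c) *The map $b\mapsto(u,x,w)$ identifies $\Lambda_b$ with the fiber product, over the common coordinates $u_i$, of the following groups, whose indices lie in $I_+$:*
$$\Lambda_b(i,i)=\{(x_i,u_i)\in\mathbb T^2:p_ix_i=q_iu_i\}\cong\mathbb Z_{\gcd(p_i,q_i)}\oplus\mathbb T,$$
$$\Lambda_b(i,j)=\{(w_{ij},u_i,u_j)\in\mathbb T^3:D_{ij}w_{ij}=q_ju_i+q_iu_j\}\cong\mathbb Z_{\gcd(p_i,p_j,q_i,q_j)}\oplus\mathbb T^2\quad(i<j).$$

The proof takes three lemmas. Since $M$ is central, an element $y\in E$ over $m\in M$ satisfies
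$$\alpha_h(y)=\langle A(m;h)\rangle y,\qquad A=\lambda|_{M\times H_{\mathrm m}}.\tag{3.2}$$
Thus $A$ is a bicharacter which depends only on the class of $(\lambda,\mu)$. It vanishes when $h=z_0$ and when $h$ lies in the commutator subgroup $M$, so it is a bicharacter of $M\times G$. We call $A$ the *central part* of the cocycle, and identify it with the family $a(r,s,t)=A(a_s\wedge a_t;a_r)$.

**Lemma 3.3.** *The central part belongs to $Z_a$.*

*Proof.* Let $x\in E$ lie over $g\in L$, and let $h,k\in H_{\mathrm m}$. The element $y_h=\alpha_h(x)x^{-1}$ lies over $h\wedge g$. By (3.2),
$$\alpha_h\alpha_k(x)=\langle A(k\wedge g;h)\rangle\,y_ky_hx,\qquad\alpha_k\alpha_h(x)=\langle A(h\wedge g;k)\rangle\,y_hy_kx.$$
Here $y_h$ and $y_k$ commute, because $A$ vanishes on $M\times M$.

On the other hand, $\alpha_h\alpha_k=\operatorname{Ad}(y)\,\alpha_k\alpha_h$ for $y$ over $h\wedge k$. Applying (3.2) to $y$ shows that $\operatorname{Ad}(y)$ multiplies every element over $Mg$ by $\langle-A(h\wedge k;g)\rangle$. Comparing, we get
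$$A(h\wedge k;g)+A(k\wedge g;h)+A(g\wedge h;k)=0.$$
The left side defines a cyclically invariant tricharacter of $G$, and we have shown that it vanishes when one variable lies in $N$. Its value at $(a_i,a_j,a_k)$ is $(\mathrm{AS}\,a)(i,j,k)$, which is therefore killed by $p_i$, $p_j$ and $p_k$. ∎

**Lemma 3.4.** *For $a\in Z_a$ and $b\in Z_b$, the pair $\chi_{a,b}$ is a characteristic cocycle with central part $a$.*

*Proof.* If $t\in\mathbb T[D_{ijk}]$, then $te_i$, $te_j$ and $te_k$ vanish on $L$. So $te_i$ is a character of $Q_{\mathrm m}$. By (2.1), $te_{jk}$ is a character of $L$, and it kills $g\wedge h$ for $g\in L$. Hence $\tau_a$, like $\lambda_b$, is a bicharacter of $L/[L,H_{\mathrm m}]\times Q_{\mathrm m}$, and $\chi_{a,b}$ is a characteristic cocycle.

On $M$ we have $e_r=0$, $e_{ss}=0$ and $e_{ts}=-e_{st}$. The $\lambda$-part of $\operatorname{Res}\omega_{rst}$ thus restricts to $e_{st}\otimes e_r-e_{rs}\otimes e_t$ on $M\times H_{\mathrm m}$. That of $\operatorname{Res}\omega_a$ therefore restricts to
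$$\sum_{s<t,\ r\ge s}a(r,s,t)\,e_{st}\otimes e_r+\sum_{i<j<k}\big(a(j,i,k)-a(k,i,j)\big)\,e_{jk}\otimes e_i.$$
Adding $\tau_a$ gives $\sum_{r,\,s<t}a(r,s,t)\,e_{st}\otimes e_r$, and $\lambda_b$ contributes nothing. ∎

**Lemma 3.5.** i) *A characteristic cocycle with central part $0$ is cohomologous to some $(\lambda_b,0)$.*

ii) *The cocycle $(\lambda_b,0)$ is a coboundary if and only if $b\in B_b$.*

*Proof.* i) By (3.2), the part of $E$ over $M$ is central in $E$, and the quotient is the abelian group $N$. So the commutator of $E$ defines a homomorphism of $\bigwedge^2N$ onto $[E,E]$. Its composite with $E\to L$ sends $b_i\wedge b_j$ to $p_ip_j\,a_i\wedge a_j$, and is injective. Hence $\mathbb T\cap[E,E]$ is trivial, and the identity of $\mathbb T$ extends to a character of $E$. The kernel of this character provides a multiplicative section, for which $\mu=0$.

Now $\lambda(g;h)$ is additive in $g$, since $\alpha_h$ is an automorphism. It vanishes for $g\in M$, so it depends only on the image of $g$ in $N$. It is then additive in $h$, since $\alpha$ is an action. It vanishes for $h\in L$, since then $\alpha_h=\operatorname{Ad}\sigma(h)$. Thus $\lambda$ is a bicharacter of $N\times Q_{\mathrm m}$.

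ii) The cocycle is a coboundary exactly when $\lambda_b(g;h)=f(g\wedge h)$ for a character $f$ of $L$. It suffices to find such a character on $M$, for it then kills $[L,L]$ and so extends to $L$. In terms of the alternating matrix $c(i,j)=f(a_i\wedge a_j)$, the condition reads
$$b(i,0)=0,\qquad b(i,j)=p_ic(i,j)\qquad(i\in I_+,\ j\in I).$$
In particular it requires $u_i=x_i=0$. The equations with $j\notin I_+$ can always be solved.

For $i<j$ in $I_+$, put $r=p_i/D_{ij}$ and $r'=p_j/D_{ij}$. As $c$ runs over $\mathbb T$, the pairs $(p_ic,-p_jc)$ fill the set $\{(rt,-r't):t\in\mathbb T\}$. Since $r$ and $r'$ are coprime, this set is the kernel of $(y,y')\mapsto r'y+ry'$. So the two equations for $c(i,j)$ are solvable exactly when $w_{ij}=0$. ∎

*Proof of Theorem 3.2.* a) The central part $a$ of a given cocycle lies in $Z_a$ by Lemma 3.3. Subtract $\chi_{a,0}$ and apply Lemmas 3.4 and 3.5(i). If $\chi_{a,b}$ is a coboundary, then its central part $a$ is $0$, and Lemma 3.5(ii) gives the rest.

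b) Use the coordinates $(\mathrm{AS}\,a)(i,j,k)$, $a(j,i,k)$, $a(k,i,j)$ for $i<j<k$, and $a(i,i,k)$, $a(k,i,k)$ for $i<k$.

c) The map $b\mapsto(u,x,w)$ has kernel $B_b$, and (3.1) gives the stated relations. Conversely, let $(u,x,w)$ satisfy them. Put $b(i,0)=u_i$ and $b(i,i)=x_i$, and choose the other entries subject to (3.1). The resulting value of $w_{ij}$ differs from the prescribed one by an element of $\mathbb T[D_{ij}]$. Adding $n/p_j$ to $b(i,j)$ preserves (3.1) and adds $n/D_{ij}$ to $w_{ij}$, so the difference can be removed.

Finally, $\Lambda_b(i,i)$ and $\Lambda_b(i,j)$ are the kernels of the integer rows $(p_i,-q_i)$ and $(D_{ij},-q_j,-q_i)$. A nonzero integer row of length $n$, divided by its greatest common divisor $d$, is the first row of a matrix in $\mathrm{GL}(n,\mathbb Z)$. This matrix carries the kernel onto $\mathbb T[d]\oplus\mathbb T^{n-1}$. ∎

The coordinates in [KtT3, (5.10)] come from one choice of these matrices. All the parametrizations above are continuous, so they are isomorphisms of compact groups.

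## §4. The Modular Obstruction Group

Let $Z_a^0=\{a:\mathrm{AS}\,a=0\}\cong\prod_{i<j<k}\mathbb T^2\times\prod_{i<k}\mathbb T^2$, and let $\Lambda_a^0$ be the corresponding subgroup of $\Lambda_a$.

**Theorem 4.1** ([KtT3, Theorems 5.1 and 5.2(i)]). *The map $a\mapsto[\omega_a]$ is an isomorphism of $Z_a^0$ onto $\mathrm H^2(H,\mathbb T)$, and $\operatorname{Res}$ maps this group isomorphically onto $\Lambda_a^0$.*

*Proof.* Given $\omega$, apply Theorem 3.2(a) to $\operatorname{Res}\omega$ in the case $N=G$, $\mathrm m=0$. There $L=H$ and $Z_a=Z_a^0$, so the $\mu$-parts show that $\omega$ is cohomologous to some $\omega_a$ with $a\in Z_a^0$. For arbitrary $N$ and $a\in Z_a^0$ we have $\operatorname{Res}\omega_a=\chi_{a,0}$. Theorem 3.2(a) now gives the remaining assertions. ∎

We recall what is needed from the general theory. Let $\mathfrak s:Q\to G$ be the section whose $i$-th coordinate lies in $[0,p_i)$ for $i\in I_+$. Extend it to $Q_{\mathrm m}\to G_{\mathrm m}$ by keeping the real coordinate. The sections $g\mapsto(0,g)$ of $H\to G$ and $\dot{\mathfrak s}=(0,\mathfrak s)$ of $H\to Q$ have factor sets $\mathfrak n_M$ and $\mathfrak n_L$, given by
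$$e_{jk}(\mathfrak n_M(g;h))=e_j(g)e_k(h)\quad(j<k),\qquad\dot{\mathfrak s}(\eta)\dot{\mathfrak s}(\zeta)=\mathfrak n_L(\eta;\zeta)\,\dot{\mathfrak s}(\eta+\zeta).\tag{4.1}$$

Elements of $\mathrm H^{\rm out}_{\mathrm m,\mathfrak s}(G,N,\mathbb T)$ are represented by pairs $(c,\nu)$, where $c$ is a $3$-cocycle of $Q_{\mathrm m}$ and $\nu$ is a character of $N$. Here we have rescaled the range $\mathbb R/(2\pi/T')\mathbb Z$ of $\nu$ to $\mathbb T$. By [KtT2, Theorem 3.11], the reduced modified HJR-sequence
$$\mathrm H^2(H,\mathbb T)\xrightarrow{\operatorname{Res}}\Lambda(H_{\mathrm m},L,M,\mathbb T)\xrightarrow{\ \delta\ }\mathrm H^{\rm out}_{\mathrm m,\mathfrak s}(G,N,\mathbb T)\xrightarrow{\operatorname{Inf}}\mathrm H^3(H,\mathbb T)\tag{4.2}$$
is exact. The map $\operatorname{Inf}$ is a homomorphism $\partial_{Q_{\mathrm m}}$ into $\mathrm H^3(G,\mathbb T)$ followed by inflation. The composite $\partial_{Q_{\mathrm m}}\delta$ is restriction to $(H,M)$ followed by the ordinary HJR map. For a cocycle $(\beta,0)$ of bicharacter type, the definitions of these maps read
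$$\delta[\beta,0]=\big[\beta(\mathfrak n_L(\eta;\zeta);\xi),\ \beta(\,\cdot\,;z_0)\big],\qquad\partial_{Q_{\mathrm m}}\delta[\beta,0]=\big[\beta(\mathfrak n_M(g_2;g_3);g_1)\big],\tag{4.3}$$
in the variables $(\xi,\eta,\zeta)\in Q_{\mathrm m}^3$ and $(g_1,g_2,g_3)\in G^3$.

Write $\bar e_j=e_j\circ\mathfrak s$. For $i\in I_+$ let $\kappa_i=(\partial\bar e_i)/p_i$, the carry in addition modulo $p_i$.

**Theorem 4.2** ([KtT3, Theorem 5.2]).

i) *The map $\delta$ is surjective with kernel $\Lambda_a^0$. Hence $\delta[\chi_{a,b}]\mapsto(\mathrm{AS}\,a,[b])$ is an isomorphism*
$$\mathrm H^{\rm out}_{\mathrm m,\mathfrak s}(G,N,\mathbb T)\cong\Big(\prod_{i<j<k}\mathbb T[D_{ijk}]\Big)\oplus\Lambda_b.$$

ii) *With $t=\mathrm{AS}\,a$, the class $\delta[\chi_{a,b}]$ is represented by*
$$c(\xi,\eta,\zeta)=\sum_{i<j<k}t_{ijk}\,\bar e_i(\xi)\bar e_j(\eta)\bar e_k(\zeta)+\sum_{i,j}b(i,j)\,\bar e_j(\xi)\kappa_i(\eta;\zeta),\qquad\nu(b_i)=u_i.$$

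iii) *The map $\partial_{Q_{\mathrm m}}$ sends this class to $[c_t]$, where $c_t=\sum_{i<j<k}t_{ijk}\,e_i\otimes e_j\otimes e_k$. Its range is the inflation of $\mathrm H^3(Q,\mathbb T)$ to $G$.*

*Proof.* i) In (4.2), $\operatorname{Inf}=0$ by Corollary 2.1, and $\operatorname{Res}$ has range $\Lambda_a^0$ by Theorem 4.1.

ii) Since $\delta$ kills $\operatorname{Res}\omega_a$, we may use (4.3) with $\beta=\tau_a+\lambda_b$. By (4.1) and (2.1),
$$e_i(\mathfrak n_L(\eta;\zeta))=p_i\kappa_i(\eta;\zeta),\qquad e_{jk}(\mathfrak n_L(\eta;\zeta))\equiv\bar e_j(\eta)\bar e_k(\zeta)\pmod{p_j}.$$
As $p_jt_{ijk}=0$, substitution gives the formula.

iii) The first assertion follows from (4.3) and (4.1). Each such $c_t$ factors through $Q$. Conversely, if $c$ is inflated from $Q$, then the tricharacter $\mathrm{AS}\,c$ factors through $Q$. The coefficients in (2.3) then lie in $\mathbb T[D_{ijk}]$, so $[c]$ is in the range. ∎

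By the classification recalled in §0, once $\mathrm m$ and $N$ are fixed, the numbers $t_{ijk}$, $u_i$, $x_i$, $w_{ij}$ form a complete system of outer conjugacy invariants.

## §5. Concluding Remark

The proof is complete. For readers who use the formulas of [KtT3], we compare them with ours. In this section all $p_i$ are positive, and $X,Y,U,V,f_{ijk}$ are the cochains defined in [KtT3, §4].

**The original representatives.** The parameters of [KtT3] are real lifts of ours. In additive form the cocycle used there is $(Y_a+X_{\mathrm{AS}a}+\lambda_b,\,V_a)$. We check that it is a characteristic cocycle in the class of $\chi_{a,b}$. By linearity we may take $b=0$ and treat two cases.

Suppose first that $a$ is supported on increasing triples. Every term containing $a(i,j,k)e_r(g)$, with $g\in L$ and $r\in\{i,j,k\}$, is an integer. Dropping these terms leaves $(\tau_a,0)=\chi_{a,0}$.

Suppose next that $\mathrm{AS}\,a=0$ in $\mathbb R$. Then $V_a=\sum a(r,s,t)\,e_r\otimes e_{st}+U_a$, where $U_a$ is a cochain on $G$. Write $f\wedge f'=f\otimes f'-f'\otimes f$. We have
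$$V_a(h;h^{-1}gh)-V_a(g;h)=\Big(\sum a(r,s,t)\big(e_{st}\wedge e_r+e_s\otimes e_re_t-e_t\otimes e_re_s\big)-\mathrm{AS}\,U_a\Big)(g;h).\tag{5.1}$$
The cochain
$$f_{ijk}=2e_ie_j\otimes e_k-3e_i\otimes e_je_k+e_j\otimes e_ie_k-2e_ie_k\otimes e_j-e_k\otimes e_ie_j$$
satisfies
$$\partial f_{ijk}=\mathrm{AS}(e_i\otimes e_j\otimes e_k)-6\,e_i\otimes e_j\otimes e_k,\qquad\mathrm{AS}f_{ijk}=3(e_je_k\wedge e_i-e_ie_k\wedge e_j+e_ie_j\wedge e_k).$$
There are four basic choices of $a$.

| Nonzero entries | $U_a$ | Value of (5.1) |
|---|---|---|
| $a(i,j,k)=a(j,i,k)=1$ | $\frac16(f_{ijk}+f_{jik})$ | $e_{jk}\wedge e_i+e_{ik}\wedge e_j+e_i\otimes e_je_k+e_j\otimes e_ie_k-e_k\otimes e_ie_j-e_ie_j\otimes e_k$ |
| $a(k,i,j)=-a(i,j,k)=1$ | $\frac16(f_{kij}-f_{ijk})$ | $e_{ij}\wedge e_k-e_{jk}\wedge e_i+e_k\otimes e_ie_j+e_je_k\otimes e_i-e_j\otimes e_ie_k-e_ie_k\otimes e_j$ |
| $a(i,i,k)=1$ | $\frac12e_i^2\otimes e_k$ | $e_{ik}\wedge e_i+e_i\otimes e_ie_k-\frac12(e_i^2\otimes e_k+e_k\otimes e_i^2)$ |
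| $a(k,i,k)=1$ | $-\frac12e_k^2\otimes e_i-e_k\otimes e_ie_k$ | $e_{ik}\wedge e_k-e_ie_k\otimes e_k+\frac12(e_k^2\otimes e_i+e_i\otimes e_k^2)$ |

In each row $\partial U_a=-\sum a(r,s,t)\,e_r\otimes e_s\otimes e_t$, so $V_a$ is a $2$-cocycle of $H$ by (2.2). The last column is $Y_a$ written out. Thus $(Y_a,V_a)=\operatorname{Res}V_a$. Its central part is $a$ by (5.1), so Theorem 4.1 shows that its class is $[\chi_{a,0}]$.

**Two corrections.** Formulas (4.9B-a) and (5.2) of [KtT3] require $a(i,i,k),a(k,i,k)\in2\mathbb Z$ for a coboundary. By Theorem 3.2 the correct lattice is $\mathbb Z$. For example, the third row of the table gives
$$(Y_a,V_a)\equiv\big(\tfrac12e_i\wedge e_k,\ \tfrac12e_i\otimes e_k\big)\pmod{\mathbb Z},$$
which is the coboundary of $\frac12e_{ik}$. The corresponding factors $\mathbb R/2\mathbb Z$ should therefore be read as $\mathbb R/\mathbb Z$.

Theorem 5.2(ii)(d) of [KtT3] describes $\operatorname{Ker}\delta$ as the identity component of $\Lambda(H_{\mathrm m},L,M,\mathbb T)$. It is the identity component of $\Lambda_a$, in agreement with part (ii)(a) of that theorem. Already for $G=\mathbb Z$, the summand $\Lambda_b$ contains a circle on which $\delta$ is injective.
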